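# The Critical Communication Speed for the Control of Spatially Invariant Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a distributed controller must communicate to control an unstable spatially invariant system. The plant is a constant-coefficient parabolic system. The controller is any linear, time- and space-invariant feedback whose measurements have latency $T$ and travel at speed $v$, a constraint that is not quadratically invariant. We prove that, as $T\to\infty$, the best closed-loop growth rate converges to the growth rate of the open-loop response outside the communication cone. For scalar plants, the optimal $\mathcal H_2$ cost has a sharp transition. It is asymptotic to the centralized cost if communication outruns the instability, and eventually infinite if the instability outruns communication. For a reaction-diffusion process we give a necessary and sufficient condition for stabilizability at every $T$ and $v$. For a chain of agents with growth rate $a$ that cannot relay measurements, the least stabilizing range has exact order $e^{aT}/\sqrt T$. Yet a spatially periodic nearest-neighbor controller stabilizes the nearest-neighbor chain at every delay.

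## I. Introduction

A distributed controller acts on old measurements, and distant measurements are the oldest. Without delays, the optimal controller of a spatially invariant plant is spatially invariant and has an exponentially decaying kernel [2], which motivates truncating it. Near-optimality of truncation is now known on general networks, for gains [3] and for closed-loop responses [4]. These results show that little communication suffices when it is fast. They do not say how slow it may be.

Ballotta, Arbelaiz, Gupta, Schenato, and Jovanović [1] asked how delays should shape the communication resources of such a controller. They treated static gains and one constant delay, obtained the optimal kernel for expensive control and for small delay, and left open dynamic controllers and delays that depend on the topology. Related tradeoffs between range and freshness have been found for static network gains [5] and static teams [6].

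With distance-dependent delays, optimal design is convex if the controller communicates at least as fast as the plant propagates signals [7]–[9]. This is the setting of funnel causality and quadratic invariance. A diffusive plant propagates signals instantaneously, so it violates the condition at every finite communication speed. System level synthesis [10] then offers convex sufficient conditions. Analytic interpolation gives delay limits for identical agents [11], but without a notion of distance. We know of no sharp threshold for communication slower than the plant.

We show that what matters is the speed at which the *instability* spreads. For scalar plants, this is the linear spreading speed of front propagation theory [12], [13].

#### Original contribution

1. For parabolic systems in any dimension, we compute the best growth rate achievable at speed $v$ in the limit of long latency (Theorem 1).
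2. For scalar plants, we prove that finite speed asymptotically either costs nothing or makes the cost infinite, apart from a borderline case (Theorem 2).
3. For the reaction-diffusion process, we characterize stabilizability exactly for all $T$ and $v$ (Theorem 3).
4. For a chain without relaying, we find the necessary range up to constants (Theorem 4). We also show that restricting to spatially invariant controllers, which is harmless without constraints [2], can destroy stabilizability (Theorem 5).

The lower bounds cover all linear controllers that are invariant in time and space, including unstable and infinite-dimensional ones.

The proofs adapt several classical ideas. Spatial roots in a moving frame come from the theory of absolute instability [12]. Lemma 2 is the Hankel determinant argument behind Levi's extension theorem [14], and (7) is a version of Kendall's identity [15]. Logarithms of transfer functions are standard in two-dimensional filter design [16] and strong stabilization [17]. Step 3 of Appendix G follows Krein's extension of positive definite functions.

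#### Organization of this article

Section II states the problem, and Section III develops the two main tools. Section IV contains the general theorems. Sections V and VI treat the reaction-diffusion process and the chain, and Section VII concludes. Proofs are in the Appendix.

## II. Setup

#### Notation

We write $j=\sqrt{-1}$, $\mathbb D$ for the open unit disc, and $\mathbb T$ for its boundary. Positive constants $c,C$ may change from line to line. A *kernel* is a scalar or matrix measure $K$ on $[0,\infty)\times\mathbb R^n$ with $\|K\|_\sigma\doteq\int e^{-\sigma t}d|K|<\infty$ for some $\sigma$. Its transform is
$$\hat K(s,\lambda)=\int e^{-st-j\lambda\cdot x}\,dK(t,x),$$
and $*$ denotes convolution.

A kernel is *smooth* if it is a $C^\infty$ function on $\mathbb R^{1+n}$ whose derivatives all have finite norm $\|\cdot\|_\sigma$ for one $\sigma$. Smooth kernels form an ideal that is closed under differentiation. If $Y$ is smooth, so are the kernels with transforms $e^{\hat Y}-I$ and $\log(I+\hat Y)$. Moreover, $\hat Y$ is *rapidly decreasing* on some right half-plane, that is, $O((1+|s|+|\lambda|)^{-M})$ for every $M$.

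### A. System Model

The plant is
$$\partial_t\psi=\mathcal A\psi+u+w,\qquad x\in\mathbb R^n,\quad \psi(x,t)\in\mathbb C^q,\tag{1}$$
with control $u$ and disturbance $w$.

**Assumption 1 (Parabolic plant).** $\mathcal A$ is a constant-coefficient differential operator of order $2m\ge2$ with symbol $\hat A(\lambda)$. For real $\lambda\ne0$, all eigenvalues of the principal part of $\hat A(\lambda)$ have negative real part.

This covers the linearized reaction-diffusion, Ginzburg–Landau, Swift–Hohenberg, and Kuramoto–Sivashinsky equations. We denote the Green's function by $G(t,x)$, so that $\hat G=(s-\hat A)^{-1}$.

The controller is $u=-K*\psi$ for a kernel $K$. Suppose that one transmission takes time $T>0$ and covers distance $vT$, and that messages can be relayed. Then $K$ is *admissible* if it is supported in
$$\mathcal C(T,v)=\bigcup_{k\ge1}\{t\ge kT,\ |x|\le kvT\}.$$
This set lies between
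$$\mathcal C^-(T,v)=\{t\ge T,\ |x|\le v(t-T)\}\quad\text{and}\quad \mathcal C^+(T,v)=\{t\ge T,\ |x|\le vt\},$$
which correspond to the delays $T+|x|/v$ and $\max\{T,|x|/v\}$. All three sets are closed under addition. Theorems 1 and 3 hold with any set between $\mathcal C^-$ and $\mathcal C^+$ in place of $\mathcal C$.

### B. Problem Formulation

The closed-loop response from $w$ to $\psi$ is the kernel $\Phi$ with $\hat\Phi=(s-\hat A+\hat K)^{-1}$. Up to sign, the responses of $\psi$ and $u$ to disturbances and measurement noise are
$$\hat\Phi,\qquad \hat K\hat\Phi,\qquad \hat\Phi\hat K,\qquad \hat K\hat\Phi\,(s-\hat A).\tag{2}$$
The *growth rate* $\rho(K)$ is the infimum of all $\sigma$ such that these four functions extend holomorphically to $\operatorname{Re}s>\sigma$, with a bound uniform in $(s,\lambda)$. We call $K$ *stabilizing* if $\rho(K)<0$. Let $\rho^\star(T,v)$ be the infimum of $\rho(K)$ over admissible $K$.

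For $q=1$ and $n<2m$ we also consider the $\mathcal H_2$ cost with control weight $r>0$,
$$J(K)=\iint\left(|\Phi|^2+r|K*\Phi|^2\right)dx\,dt .\tag{3}$$
The restriction $n<2m$ makes the short-time response to white noise square integrable. Let $J^\star(T,v)$ be the infimum of $J$ over admissible stabilizing $K$.

### C. Growth Outside the Communication Cone

Define
$$\gamma(v)=\limsup_{t\to\infty}\frac1t\log\sup_{|x|\ge vt}|\operatorname{tr}G(t,x)|.\tag{4}$$
For a scalar plant, this is the growth rate of the part of a disturbance that travels at speed $v$ or more. The *spreading speed* is $v_*=\inf\{v:\gamma(v)<0\}$.

**Lemma 1 (Continuity).** The function $\gamma:[0,\infty)\to[-\infty,\infty)$ is nonincreasing and continuous.

*Proof.* See Appendix A.

## III. Spatial Roots and Distributed Controllers

### A. An Obstruction That Does Not Depend on the Controller

**Lemma 2 (Continuation of poles).** Let $p\mapsto F_p\in L^2(\mathbb T)$ be holomorphic on a domain $\Omega$. Suppose that $F_p=h_p/b_p$ for all $p$ in a nonempty open subset of $\Omega$. Here $b_p$ is a monic polynomial of fixed degree $N$ with zeros $\zeta_1(p),\dots,\zeta_N(p)\in\mathbb D$, and $h_p\in H^2(\mathbb D)$ does not vanish at these zeros.

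Then, for every bounded holomorphic $f$ on $\mathbb D$, the sum $\sum_if(\zeta_i(p))$ extends holomorphically to $\Omega$. The extension is bounded by $N\sup|f|$, and it has nonnegative real part if $f$ does.

*Proof.* See Appendix B.

We apply this lemma in a frame moving at the communication speed. Fix a unit vector $e$ and a real frequency $\lambda'\perp e$. Substitute $s=p+v\kappa$ and $\lambda=\lambda'+j\kappa e$, and set
$$D_K(p,\kappa)=\det(s-\hat A+\hat K).\tag{5}$$
The *spatial roots* $\kappa_i(p)$ are the zeros of $D_K(p,\cdot)$ in $\operatorname{Re}\kappa>0$. For $\xi>0$, let
$$H_K(p,\xi)=\sum_ie^{-\kappa_i(p)\xi},\qquad g(t,\xi,\lambda')=\int_{e^\perp}\operatorname{tr}G\big(t,(vt+\xi)e+y\big)e^{-j\lambda'\cdot y}dy .$$
The subscript $0$ refers to $K=0$. For scalar plants, define
$$V_K=G/t+V_K',\qquad \hat V_K'=-\log(1+\hat K\hat G).\tag{6}$$
The constant $c_0$ below is the one in (A1).

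**Lemma 3 (Spatial roots).** Let $v\ge0$, and let $K$ be supported in $\mathcal C^+(T,v)$.

(a) For large $\operatorname{Re}p$, the number $N\le2mq$ of spatial roots is the same as for $K=0$, and $|H_K-H_0|\le Ce^{-T\operatorname{Re}p}$.

(b) For $\operatorname{Re}p>c_0$,
$$H_0(p,\xi)=\xi\int_0^\infty e^{-pt}\,\frac{g(t,\xi,\lambda')}{t}\,dt.\tag{7}$$
If $n=q=1$, $e=1$, and $K$ is smooth, then $H_K=\xi\int_0^\infty e^{-pt}V_K(t,vt+\xi)\,dt$ for large $\operatorname{Re}p$.

(c) Let $\rho(K)<\sigma$, and let $f$ be bounded and holomorphic on $\operatorname{Re}\kappa>0$. Then $\sum_if(\kappa_i(p))$ extends holomorphically to $\operatorname{Re}p>\sigma$, where it is bounded by $N\sup|f|$. If instead $J(K)<\infty$, this holds with $\sigma=0$ for almost every $\lambda'$.

*Proof.* See Appendix C.

Thus stability makes $H_K$ a causal filter of gain at most $N$, however large the controller is. The latency forces the first $T$ time units of its impulse response to be those of the open loop. The two requirements conflict if the open-loop response grows ahead of the cone.

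### B. A Controller with Admissible Support

Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[L,\infty)$. Put $\varphi_T(t)=\varphi(t-T)$. A centralized controller with delay $T$ can achieve the response $\varphi_TG$. The next result nearly achieves it at finite speed when $q=1$.

**Proposition 1 (Distributed controller).** Let $0\le v_1<v$. For all large $T$ there is a smooth $K$ supported in $\mathcal C(T,v)$ such that
$$\hat\Phi=\widehat{\varphi_TG}\,\operatorname{adj}(\hat S)\,e^{\hat Y},\qquad \hat S=I+\widehat{\varphi_T'G}.\tag{8}$$
The scalar kernel $Y$ is supported in $\{t\ge T,\ |x|\ge v_1t\}$ and satisfies $|Y|\le Ct\,|\operatorname{tr}G|$, with $C$ independent of $T$.

*Proof.* See Appendix D.

The construction truncates the *logarithm* of the sensitivity. Exponentiation preserves the admissible support, and the discarded part $Y$ involves only the response outside the cone.

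## IV. Optimal Control with Finite Communication Speed

### A. Best Achievable Growth Rate

**Theorem 1 (Critical communication speed).** Under Assumption 1, for every $v>0$,
$$\rho^\star(T,v)\le\gamma(v)\quad\text{for all }T>0,\qquad\text{and}\qquad \lim_{T\to\infty}\rho^\star(T,v)=\gamma(v).$$
In particular, if $v>v_*$, the plant is stabilizable at every latency. If $\gamma(v)>0$, it is not stabilizable at any sufficiently long latency.

*Proof.* See Appendix E.

With a long latency, feedback can remove all growth inside the communication cone and none outside it. The lower bound uses only $\hat\Phi$, so it also applies when pointwise actuation or sensing involves only some components of $\psi$.

### B. Optimal Cost

Let $q=1$ and $n<2m$, and put $P(\alpha)=r\big(\alpha+\sqrt{\alpha^2+1/r}\big)$. With delay $T$ and unlimited range, the predictor of [18] is optimal. Its cost is
$$J_c(T)=\frac1{(2\pi)^n}\int_{\mathbb R^n}\Big(\int_0^Te^{2\alpha t}dt+e^{2\alpha T}P(\alpha)\Big)d\lambda,\qquad\alpha=\operatorname{Re}\hat A(\lambda).\tag{9}$$

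**Theorem 2 (Transition of the optimal cost).** Under Assumption 1, let $q=1$, $n<2m$, and $v>0$.

(i) If $\gamma(v)<0$, then $J^\star(T,v)/J_c(T)\to1$ as $T\to\infty$.

(ii) If $\gamma(v)>0$, then for all large $T$ every admissible controller has $J(K)=\infty$.

*Proof.* See Appendix F.

This answers the design question of [1] for long delays. Each transmission should reach slightly beyond $v_*T$, the distance that the instability covers while the message is in transit. A longer range brings a vanishing relative benefit.

## V. Example One: Reaction-Diffusion Process

Let $n=q=1$ and $\mathcal A=d\,\partial_x^2+a$, with $a,d>0$. Then $\gamma(v)=a-v^2/4d$, and $v_*=2\sqrt{ad}$ is the Fisher–KPP speed. For this plant the threshold can be found at every latency.

For $\phi\in L^2(\mathbb R)$, let $\Gamma_\phi(\tau)=\operatorname{Re}\int\phi(t+\tau)\overline{\phi(t)}\,dt$. Define the parameter-free function
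$$\mu(\theta)=\inf_\phi\ \frac1{2\sqrt\pi}\int_0^\infty\frac{1-e^{\theta\tau}\Gamma_\phi(\tau)}{\tau^{3/2}}\,d\tau,\tag{10}$$
where $\phi$ ranges over unit vectors supported in $[0,1]$. This is the bottom of the spectrum of the symmetric part of $\sqrt{\partial_t-\theta}$ on $L^2(0,1)$. Appendix G shows that $\mu$ is concave and nonincreasing, that $\mu(0)>0$, and that
$$-Ce^{|\theta|}\le\mu(\theta)\le\frac1{2\sqrt\pi}\Big(4-\sum_{k\ge1}\frac{\theta^k}{k!\,(k^2-1/4)}\Big).\tag{11}$$

**Theorem 3 (Exact stabilizability condition).** Let $T>0$ and $v\ge0$. An admissible stabilizing controller exists if and only if
$$\mathcal M(T,v)\doteq\mu\Big(\Big(a-\frac{v^2}{4d}\Big)T\Big)+v\sqrt{\frac T{4d}}>0 .\tag{12}$$
In that case $J^\star(T,v)<\infty$. If $\mathcal M(T,v)<0$, every admissible controller has infinite cost.

*Proof.* See Appendix G.

For $v\ge v_*$, condition (12) always holds. For $v<v_*$, the function $\mathcal M(\cdot,v)$ is concave, starts positive, and tends to $-\infty$. The plant is therefore stabilizable exactly when $T$ is less than its unique zero $T^\star(v)$. By (11),
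$$aT^\star(0)<2.26,\qquad T^\star(v)\sim\frac{\log(1/\varepsilon)}{2a\varepsilon}\quad\text{as }\varepsilon=1-v^2/v_*^2\downarrow0 .$$
Static gains require $aT<1$ [1]. Purely local dynamics improve this limit by a factor less than $2.26$, whereas communication at speed $v_*$ removes it.

**Remark 1 (Time-varying controllers).** Time invariance cannot be dropped, as is familiar in decentralized control [19]. In each period of length $T+2$, let the actuator at $x$ apply $-\int_0^1k(t)\psi(x,t)\,dt$ during $[T+1,T+2]$. Over one period, the mode with $\hat A=\alpha$ is multiplied by
$$e^{\alpha(T+2)}-\frac{e^\alpha-1}{\alpha}\int_0^1k(t)e^{\alpha t}dt .$$
The integrals are dense in $C_0((-\infty,a])$, by the Hahn–Banach theorem and uniqueness of the Laplace transform. Hence some $k$ makes all multipliers smaller than $1/2$ in modulus.

## VI. Example Two: Chain of Agents

Consider scalar agents indexed by $x\in\mathbb Z$, with
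$$\dot\psi_x=\sum_{|y|\le r_0}A_y\psi_{x-y}+u_x+w_x,\qquad A_y=A_{-y}\in\mathbb R .\tag{13}$$
This is the infinite version of the circulant system in [1]. Assume that $a=\max\hat A>0$ is attained at a point $\lambda_0$ with $\hat A''(\lambda_0)<0$. The definitions of Section II carry over with sums in place of spatial integrals.

### A. Range Without Relaying

We use the truncated architecture of [1], with arbitrary dynamics in place of static gains. Thus $K$ is supported in $\{t\ge T,\ |x|\le R\}$. Let $R^\star(T)$ be the least $R$ for which such a controller can be stabilizing.

**Theorem 4 (Exponential range).** There are $c,C>0$ such that, for all large $T$,
$$c\,\frac{e^{aT}}{\sqrt T}\le R^\star(T)\le C\,\frac{e^{aT}}{\sqrt T}.$$
The lower bound also holds for the range of every controller with finite cost.

*Proof.* See Appendix H.

For stable diffusive plants, the delay-aware filter of [1] has width of order $\sqrt T$. For unstable chains, no truncation at a polynomial range can work at long delays.

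### B. Breaking Spatial Invariance

Now let $r_0=1$, and allow $u_x=-\sum_yK_{xy}*\psi_y$ with $K_{x+L,y+L}=K_{xy}$. The growth rate is then defined through the $L\times L$ Floquet symbols.

**Theorem 5 (Periodic controllers).** For every $T>0$ there is a stabilizing time-invariant controller of spatial period $L\le C(T+1)$ that uses only the states of each agent and its two neighbors, delayed by at least $T$.

*Proof.* See Appendix I.

By Theorem 4, no spatially invariant controller with the same information is stabilizing when $T$ is large. Mistuning is known to improve stability margins of platoons [20]. Here it decides whether stabilization is possible at all.

## VII. Conclusion and Outlook

For invariant linear controllers, the spreading speed of the instability sets the communication requirement, both for stability and for near-optimal cost. Relaying matters, and so does the assumption that all nodes use the same control law.

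Several questions remain. Outside Section V, we have not decided stabilizability when $\gamma(v)=0$. Our lower bound in Theorem 1 uses finitely many spatial roots, and so does not cover continuous-time lattices with relaying. Finally, we do not know whether time-varying or heterogeneous controllers can approach the centralized cost at speeds below $v_*$.

## Appendix

### A. Background Estimates and Proof of Lemma 1

Assumption 1 gives the standard estimates [21, Ch. 9], for real $\lambda,\eta$ and $t>0$:
$$\|e^{t\hat A(\lambda+j\eta)}\|\le C\exp\{t(c_0-c|\lambda|^{2m}+C|\eta|^{2m})\},\tag{A1}$$
$$|\partial_x^\beta G(t,x)|\le C_\beta\,t^{-(n+|\beta|)/2m}\exp\{c_0t-c_\beta(|x|^{2m}/t)^{1/(2m-1)}\}.\tag{A2}$$
By (A1), $\|(s-\hat A(\lambda))^{-1}\|\le C/(\operatorname{Re}s-c_0+|\lambda|^{2m})$ for $\operatorname{Re}s>c_0$.

By (A2), the part of $G$ in $|x|\ge Mt$ decays at any prescribed exponential rate when $M$ is large. Hence, for $\sigma>\gamma(v)$ and $t\ge1$,
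$$\|\operatorname{tr}G(t,\cdot)\|_{L^1(|x|\ge vt)}+\|\operatorname{tr}G(t,\cdot)\|_{L^2(|x|\ge vt)}\le Ce^{\sigma t}.\tag{A3}$$
We also use Frullani's identity, valid for large $\operatorname{Re}s$:
$$\frac{s+\beta-\alpha}{s-\alpha}=\exp\int_0^\infty e^{-st}(1-e^{-\beta t})e^{\alpha t}\,\frac{dt}t .\tag{A4}$$

**Lemma 4 (Rapid decrease).** Let $f(s,\lambda)$ be holomorphic in $\operatorname{Re}s>\sigma$, and polynomially bounded in $(s,\lambda)$ on each half-plane $\operatorname{Re}s\ge\sigma'>\sigma$. If $f$ is rapidly decreasing on some right half-plane, it is rapidly decreasing on each of these half-planes. The constants depend only on those in the hypotheses.

*Proof.* Apply the three-lines theorem to $f(s,\lambda)e^{(s-s_0)^2}$ on a vertical strip containing $s_0$. With $X=1+|s_0|+|\lambda|$, the supremum is $O(X^{M_0})$ on the left edge and $O(X^{-M})$, for every $M$, on the right edge. ∎

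Since $\hat K\hat\Phi=I-(s-\hat A)\hat\Phi$ and $\hat\Phi\hat K=I-\hat\Phi(s-\hat A)$, Lemma 4 has the following consequence.

(A5) *If $K$ is smooth and $\hat\Phi$ is bounded and holomorphic on $\operatorname{Re}s>\sigma$, then $\rho(K)\le\sigma$. The last three maps in (2) are rapidly decreasing on every smaller half-plane.*

*Proof of Lemma 1.* Monotonicity is clear. For $t\ge1$ and $|e|=1$, the function $z\mapsto\operatorname{tr}G(t,tze)$ is entire. By (A1), it is bounded by $Ce^{c_1t}$ on the strip $|\operatorname{Im}z|\le1$. Apply the two-constants theorem on this strip, slit along $[v+\delta,\infty)$. It gives
$$\gamma(v)\le(1-\eta_\delta)\gamma(v+\delta)+\eta_\delta c_1 ,$$
where $\eta_\delta$ is the largest harmonic measure of the edges of the strip at a point of $[v,v+\delta]$. The number $\eta_\delta$ does not depend on $v$ and tends to $0$ with $\delta$. This proves continuity from both sides. ∎

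### B. Proof of Lemma 2

Let $c_k(p)$, $k\ge1$, be the coefficient of $\zeta^{-k}$ in $F_p$. It is holomorphic on $\Omega$. Kronecker's theorem [22, Ch. XV] states that $\sum c_k\zeta^{-k}$ is rational with exactly $N$ poles if and only if its Hankel matrix has rank $N$. In that case the leading $N\times N$ minor $\Delta$ is nonzero.

On the given open set we therefore have $\Delta(p)\ne0$. Writing $b_p=\sum_ib_i(p)\zeta^i$, we also have
$$\sum_{i=0}^Nb_i(p)\,c_{k+i}(p)=0\qquad(k\ge1).$$
Cramer's rule extends each $b_i$ holomorphically to $\Omega\setminus\{\Delta=0\}$, and the recurrences persist by the identity theorem.

At each such $p$ the Hankel matrix has rank exactly $N$. So $\sum c_k\zeta^{-k}$ has denominator $b_p$ in lowest terms. Since $(c_k)\in\ell^2$, all zeros of $b_p$ lie in $\mathbb D$. Hence $\sum_if(\zeta_i(p))$ is holomorphic and satisfies the stated bounds off the discrete set $\{\Delta=0\}$. Being bounded, it extends across that set. ∎

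### C. Proof of Lemma 3

In the variables of (5),
$$e^{-st-j\lambda\cdot x}=e^{-pt-j\lambda'\cdot x+\kappa(e\cdot x-vt)},$$
and $-2vt\le e\cdot x-vt\le0$ on the support of $K$. For large $\operatorname{Re}p$, the function $\hat K$ is therefore holomorphic in $\operatorname{Re}\kappa>-1$. It satisfies $\|\hat K\|\le Ce^{-T\operatorname{Re}p}$ on $\operatorname{Re}\kappa\ge0$.

(a) On the axis $\kappa=j\nu$, the frequency $\lambda$ is real, so $\|\hat G\|\le C/(1+\nu^2)$. On large semicircles, $\|\hat G\|=O(|\kappa|^{-2m})$, because the principal symbol at $e$ is invertible. Thus
$$\ell=\log(D_K/D_0)=\operatorname{tr}\log(I+\hat G\hat K)$$
is single-valued on the boundary of every large right half-disc. By the argument principle, $D_K$ and $D_0$ have equally many zeros there. The polynomial $D_0$ has degree $2mq$. The residue theorem and an integration by parts give
$$H_K-H_0=\frac1{2\pi j}\oint e^{-\kappa\xi}\,\partial_\kappa\ell\,d\kappa=-\frac\xi{2\pi}\int_{\mathbb R}e^{-j\nu\xi}\,\ell(p,j\nu)\,d\nu .\tag{C1}$$
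Since $|\ell(p,j\nu)|\le Ce^{-T\operatorname{Re}p}/(1+\nu^2)$, part (a) follows.

(b) For $\operatorname{Re}p>c_0$, the polynomial $D_0$ has no imaginary zeros, and its leading coefficient is constant. So $H_0$ is holomorphic there. Since $\partial_p\log D_0=\operatorname{tr}\hat G$, the same contour calculation gives
$$\partial_pH_0=-\frac\xi{2\pi}\int_{\mathbb R} e^{-j\nu\xi}\operatorname{tr}\hat G\,d\nu=-\xi\int_0^\infty e^{-pt}g(t,\xi,\lambda')\,dt .\tag{C2}$$
By (A1), the real parts of the spatial roots tend to infinity with $\operatorname{Re}p$, so $H_0\to0$. Integrating (C2) gives (7). In the scalar case $\ell=-\hat V_K'$, and (C1) gives the formula for $H_K$.

(c) Put $\zeta=(\kappa-1)/(\kappa+1)$, and let $F_p$ be $\det\hat\Phi$ evaluated on $\kappa=j\nu$. If $\rho(K)<\sigma$, then $F_p$ is uniformly bounded and holomorphic in $\operatorname{Re}p>\sigma$.

If $J(K)<\infty$, then for almost every $\lambda'$ the transverse Fourier transform of $\Phi$ is square integrable in $(t,\xi)$. So $F_p$ is holomorphic in $\operatorname{Re}p>0$ with values in $L^2(d\nu)\subset L^2(\mathbb T)$.

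For large $\operatorname{Re}p$ we have $F_p=1/D_K$. This function has exactly $N$ poles in $\operatorname{Re}\kappa>0$ and is bounded near the axis and near infinity. Lemma 2 applies. ∎

### D. Proof of Proposition 1

Let $\vartheta=-\varphi_T'$, a probability density supported in $[T,T+L]$. Fix $\delta\in(v_1/v,1)$. Choose a smooth radial function $0\le\chi\le1$, supported in the unit ball and equal to $1$ on $|x|\le\delta$. With $\chi_k(x)=\chi(x/kvT)$, define
$$W=\sum_{k\ge1}\frac{\vartheta^{*k}(t)}k\,\chi_k\operatorname{tr}G,\qquad Y=\sum_{k\ge1}\frac{\vartheta^{*k}(t)}k\,(1-\chi_k)\operatorname{tr}G .$$
At time $t$, at most $t/T$ terms are nonzero. Each derivative of $\vartheta^{*k}$ is bounded uniformly in $k$ and $T$. Hence $|Y|\le Ct|\operatorname{tr}G|$, and $W$ is smooth by (A2).

The kernel $W$ is supported in $\mathcal C(T,v)$. On the support of the $k$th term of $Y$, for large $T$,
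$$|x|\ge k\delta vT\ge v_1k(T+L)\ge v_1t .$$

Set
$$\hat K=(s-\hat A)(e^{\hat W}-1).$$
This kernel is smooth. It is supported in $\mathcal C(T,v)$, because that set is closed under addition and $\partial_t-\mathcal A$ is local. The closed loop is $\hat\Phi=\hat Ge^{-\hat W}$.

The semigroup property gives $(\vartheta G)^{*k}=\vartheta^{*k}G$. Therefore $\log\det\hat S=-\hat W-\hat Y$, that is, $e^{-\hat W}=\det(\hat S)e^{\hat Y}$. Finally, $(\partial_t-\mathcal A)(\varphi_TG)=S$, so $\hat G\hat S=\widehat{\varphi_TG}$. These identities give (8). ∎

### E. Proof of Theorem 1

*Upper bound.* Let $\sigma>\gamma(v)$. By Lemma 1, choose $v_1<v_2<v$ with $\gamma(v_1)<\sigma$. For large $T'$ we have $\mathcal C(T',v_2)\subset\mathcal C^-(T,v)$. Apply Proposition 1 with $(T',v_2)$.

The kernels $\varphi_{T'}G$ and $S$ are finite measures of finite duration, and $\|Y\|_\sigma<\infty$ by (A3). So (8) is bounded and holomorphic on $\operatorname{Re}s>\sigma$. By (A5), $\rho(K)\le\sigma$.

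*Lower bound.* Suppose that $T_k\to\infty$, and that $K_k$ is supported in $\mathcal C^+(T_k,v)$ with $\rho(K_k)<\sigma$. We show that $\gamma(v)\le\sigma$.

Fix $e$, $\lambda'$, and $\xi\ge1$. By Lemma 3(c), each $H_{K_k}$ is holomorphic and bounded by $N$ on $\operatorname{Re}p>\sigma$. Let $\sigma_1=\max\{\sigma,c_0\}+1$. By Lemma 3(a), the function $e^{pT_k}(H_{K_k}-H_0)$ is bounded on $\operatorname{Re}p\ge\sigma_1$. The maximum principle gives
$$|H_{K_k}-H_0|\le2Ne^{-T_k(\operatorname{Re}p-\sigma_1)}\qquad(\operatorname{Re}p\ge\sigma_1).$$
By Montel's theorem, $H_0$ extends holomorphically to $\operatorname{Re}p>\sigma$ with $|H_0|\le N$.

Let $\hat g$ be the Laplace transform of $g$ in $t$. By (C2) and Cauchy's estimate, $\hat g$ extends to the same half-plane, and
$$|\hat g(p,\xi,\lambda')|\le\frac{2mq}{\operatorname{Re}p-\sigma}.$$
On the other hand, (A2) shows that $(t,y)\mapsto\operatorname{tr}G(t,(vt+\xi)e+y)$ is a smooth kernel, with bounds uniform in $e$ and $\xi\ge1$. By Lemma 4, $\hat g$ is uniformly rapidly decreasing in $(p,\lambda')$ on $\operatorname{Re}p\ge\sigma'$, for each $\sigma'>\sigma$.

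Inverting the transforms along $\operatorname{Re}p=\sigma'$ gives
$$|\operatorname{tr}G(t,x)|\le Ce^{\sigma't}\qquad\text{whenever }|x|\ge vt+1 .$$
Thus $\gamma(v')\le\sigma$ for all $v'>v$, and Lemma 1 gives $\gamma(v)\le\sigma$. ∎

### F. Proof of Theorem 2

(ii) Otherwise there are $T_k\to\infty$ and admissible $K_k$ of finite cost. By Lemma 3(c), the lower bound in Appendix E then applies with $\sigma=0$, for almost every $\lambda'$. This suffices for the inversion, so $\gamma(v)\le0$, a contradiction.

(i) At each frequency, the control response vanishes before time $T$. The cost after time $T$ is at least the LQR value $P(\alpha)e^{2\alpha T}$. Hence $J^\star\ge J_c$.

For the converse, let $a=\max\operatorname{Re}\hat A$ and
$$P_\varphi(\alpha)=\int_0^\infty e^{2\alpha t}(\varphi^2+r\varphi'^2)\,dt .$$
For the function $\varphi(t)=e^{-P(a)t/r}$, this integral at $\alpha=a$ equals $P(a)$. By smoothing and truncation, given $\varepsilon>0$, we can choose $\varphi$ as in Section III-B with $P_\varphi(a)\le(1+\varepsilon)P(a)$.

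Choose $v_1<v$ with $\gamma(v_1)<0$, and take $K$ from Proposition 1. It is stabilizing by (8), (A3), and (A5). Its responses are
$$\hat\Phi=\widehat{\varphi_TG}\,e^{\hat Y},\qquad \hat K\hat\Phi=-\widehat{\varphi_T'G}\,e^{\hat Y}-(e^{\hat Y}-1).$$
Therefore
$$J(K)^{1/2}\le e^{\|Y\|_0}\big(J_\varphi(T)^{1/2}+\sqrt r\,\|Y\|_{L^2}\big),$$
where $J_\varphi$ is (9) with $P_\varphi$ in place of $P$. By (A3), both norms of $Y$ tend to zero as $T\to\infty$.

The probability measures proportional to $e^{2T\operatorname{Re}\hat A}d\lambda$ concentrate where $\operatorname{Re}\hat A$ is near $a$. Both $P$ and $P_\varphi$ are bounded and continuous on $(-\infty,a]$. Hence $\limsup J_\varphi/J_c\le1+\varepsilon$. Since $J_c$ is bounded away from zero and $\varepsilon$ is arbitrary, (i) follows. ∎

### G. Proof of Theorem 3

Rescale space so that $d=1$, and put $a_v=a-v^2/4$. Then
$$D_0=-(\kappa-k_0)(\kappa+k_0-v),\qquad k_0(p)=\frac v2+\sqrt{p-a_v}.$$
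So $N=1$, and $k_0$ is the open-loop spatial root.

*Step 1: Properties of $\mu$.* Write
$$1-e^{\theta\tau}\Gamma_\phi=(1-\Gamma_\phi)+(1-e^{\theta\tau})\Gamma_\phi .$$
The first term contributes to (10) a multiple of the squared $H^{1/4}$ seminorm. This contribution is at least $1/\sqrt\pi$, since $\Gamma_\phi=0$ for $\tau>1$. The second contributes a bounded form of size at most $Ce^{|\theta|}$. Thus $\mu(0)>0$, the lower bound in (11) holds, and functions in $C_c^\infty(0,1)$ suffice in (10). The upper bound in (11) is the value at $\phi=1$.

Since $\Gamma_{|\phi|}\ge\Gamma_\phi$, we may restrict to $\phi\ge0$. So $\mu$ is an infimum of concave nonincreasing functions. It is therefore concave, continuous, and strictly decreasing wherever $\mu\le0$.

Finally, $\sqrt z=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-z\tau})\tau^{-3/2}d\tau$. By scaling,
$$\inf\operatorname{Re}\langle\phi,k_0(\partial_t)\phi\rangle=\mathcal M(T,v)/\sqrt T,\tag{G1}$$
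where $\phi$ ranges over unit vectors supported in an interval of length $T$.

*Step 2: Necessity.* Let $K$ be supported in $\mathcal C^+(T,v)$. Assume that $\rho(K)<\sigma<0$, or that $J(K)<\infty$ and $\sigma=0$. Apply Lemma 3(c) with $f=(\kappa-1)/(\kappa+1)$. It shows that the spatial root $k(p)$ extends holomorphically to $\operatorname{Re}p>\sigma$ with positive real part. In particular, $k$ is polynomially bounded on smaller half-planes.

The root equation reads $(k-k_0)(k+k_0-v)=\hat K$. So $|k-k_0|\le Ce^{-T\operatorname{Re}p}$ for large $\operatorname{Re}p$. Hence the causal operators $k(\partial_t)$ and $k_0(\partial_t)$ agree on $(0,T)$.

Parseval's identity on the line $\operatorname{Re}p=\sigma'>\sigma$ now gives $\operatorname{Re}\langle\phi,k_0(\partial_t+\sigma')\phi\rangle\ge0$ for $\phi\in C_c^\infty(0,T)$. That is,
$$\mu((a_v-\sigma')T)+v\sqrt T/2\ge0\qquad\text{for all }\sigma'>\sigma .$$
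If $\sigma=0$, continuity gives $\mathcal M\ge0$. If $\sigma<0$, then $\mathcal M>0$, because $\mu$ is strictly decreasing where it is nonpositive.

*Step 3: A positive-real extension of the root.* Assume (12). If $v>0$, choose $v_1\in(0,v)$ and $T_1>T$ with $\mathcal M(T_1,v_1)>0$. If $v=0$, take $v_1=0$ and $T_1=T$. From now on $k_0$ and $D_K$ refer to the speed $v_1$, and $a_1=a_{v_1}$.

Let $\mathcal G$ be the space of real compactly supported functions with $|\phi^{(i)}|\le C^{i+1}(i!)^{3/2}$ for some $C$. This Gevrey class contains cutoff functions. Take $\chi_1\in\mathcal G$ equal to $1$ near $[0,T_1]$, and set
$$k_1(p)=\frac{v_1}2+\frac1{2\sqrt\pi}\int_0^\infty\big(1-\chi_1(\tau)e^{(a_1-p)\tau}\big)\tau^{-3/2}d\tau .$$
This function is entire, and $k_1=\sqrt{p+1}+O(1)$ on $\operatorname{Re}p\ge-1$. By (G1),
$$\int\operatorname{Re}k_1(j\omega)\,|\hat\phi(j\omega)|^2d\omega\in(0,\infty]\tag{G2}$$
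for every nonzero $\phi\in L^2$ supported in an interval of length $T_1$.

We claim that some $\phi_1\in\mathcal G$ supported in $(T_1,\infty)$ satisfies $\operatorname{Re}(k_1+\hat\phi_1)>0$ on the imaginary axis. Since $\operatorname{Re}k_1(j\omega)\to\infty$, the set
$$\mathcal O=\{f\in C_0(\mathbb R):\operatorname{Re}k_1(j\omega)+f(\omega)>0\text{ for all }\omega\}$$
is nonempty, open, and convex in the real space $C_0(\mathbb R)$. Suppose the claim fails. The Hahn–Banach theorem then gives a finite measure $\nu\ne0$ that is positive on $\mathcal O$ and annihilates every such $\operatorname{Re}\hat\phi_1$. By symmetry we may take $\nu$ even.

Adding a nonnegative function preserves $\mathcal O$, so $\nu\ge0$. The compactly supported truncations of $-\operatorname{Re}k_1$ lie in the closure of $\mathcal O$ once the cutoff is wide enough. Monotone convergence therefore gives $\int\operatorname{Re}k_1\,d\nu\le0$.

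The Fourier transform of $\nu$ vanishes for $|t|\ge T_1$. The Boas–Kac theorem [23] states that a continuous positive definite function with this property is the autocorrelation of some $\phi\in L^2$ supported in an interval of length $T_1$. Thus $d\nu$ is a positive multiple of $|\hat\phi|^2d\omega$, which contradicts (G2). This proves the claim.

Put $k=k_1+\hat\phi_1$. By the minimum principle and compactness, there is $\varepsilon\in(0,1)$ with
$$\operatorname{Re}k(p)\ge\varepsilon(1+|p|)^{1/2}\qquad(\operatorname{Re}p\ge-\varepsilon).\tag{G3}$$
The difference $\Delta=k-k_0$ is the Laplace transform of a function supported in $[T_1,\infty)$. The $i$th derivative of that function is bounded by $C^{i+1}(i!)^{3/2}e^{|a_1|t}$. Integrating by parts $i$ times and optimizing over $i$ gives, for large $\operatorname{Re}p$,
$$|\Delta(p)|\le C\exp\{-T_1\operatorname{Re}p-c|p|^{2/3}\}.\tag{G4}$$

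*Step 4: The case $v=0$.* Take $\hat K=k(s)^2-s+a=\Delta\,(k+k_0)$. By (G4), this is a local controller with delay $T$. By Lemma 4, it is bounded on $\operatorname{Re}s\ge-\varepsilon$. On that half-plane, (G3) gives
$$|\hat\Phi|=|k^2+\lambda^2|^{-1}\le C/(1+|s|+\lambda^2).$$
So $K$ is stabilizing and has finite cost.

*Step 5: Assigning the root when $v>0$.* Let $\eta=v_1(T_1-T)$. Let $b$ be the convolution of the uniform densities on $[-2^{-i}\eta,2^{-i}\eta]$, $i\ge1$. It is smooth, even, and supported in $[-\eta,\eta]$. The function $B(\kappa)=\int b(x)e^{\kappa x}dx$ is a product of factors $\sinh z/z$. By their product formula, $|B(\kappa)|\ge1$ when $\operatorname{Re}\kappa^2\ge0$.

We seek a controller of the form
$$K_1(t,x)=Z(t-T_1)\big[b(x-v_1(t-T_1))+b(x+v_1(t-T_1))\big].$$
It is even in $x$ and supported in $\mathcal C^-(T,v_1)$. The equation $D_{K_1}(p,k(p))=0$ becomes
$$\hat Z(p)+\hat Z(\pi(p))=f(p),$$
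where
$$\pi(p)=p+2v_1k(p),\qquad f=\frac{\Delta\,(k+k_0-v_1)\,e^{(p+v_1k)T_1}}{B(k)} .$$

Work on a half-plane $\operatorname{Re}p\ge\sigma_1$ with $\sigma_1$ large. There $\operatorname{Re}k^2>0$, by (G4) and the identity $k_0^2=p-a+v_1k_0$. Since $k=O(|p|^{1/2})$, (G4) gives $|f|\le Ce^{-c|p|^{2/3}}$.

By (G3), $\operatorname{Re}\pi(p)\ge\operatorname{Re}p+2v_1\varepsilon$. Also $|\pi(p)|\ge|p|$, because $k=\sqrt p+O(1)$ implies $\operatorname{Re}(\bar pk)\ge0$. The iterates of $\pi$ therefore satisfy $|\pi^i(p)|\ge|p|/2+v_1\varepsilon i$. It follows that
$$\hat Z=\sum_{i\ge0}(-1)^if\circ\pi^i$$
converges, solves the equation, and is rapidly decreasing. Thus $K_1$ is a smooth kernel, and its unique spatial root is $k$.

By Lemma 3(b), the function $V=V_{K_1}$ satisfies
$$\xi\int_0^\infty e^{-pt}V(t,v_1t+\xi)\,dt=e^{-k(p)\xi}.$$
Invert along $\operatorname{Re}p=-\varepsilon$, using (G3) and the evenness of $V$:
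$$|V(t,x)|\le C\exp\{-\varepsilon t-\varepsilon(|x|-v_1t)/2\}\qquad(|x|\ge v_1t+1).\tag{G5}$$

*Step 6: Removing the growth inside the cone.* Choose a smooth $\chi$ with bounded derivatives, supported in $\mathcal C^-(T,v)$ and equal to $1$ on $\mathcal C^-(T+1,v)$. Let $W=\chi V$ and
$$\hat K=(s-\hat A+\hat K_1)e^{\hat W}-(s-\hat A).$$
This controller is smooth and supported in $\mathcal C^-(T,v)$. By (6) and (A4) with $\beta=a+1$,
$$\hat\Phi=\frac{e^{\hat E}}{s+1+\lambda^2},\qquad E=(1-\chi)V-e^{-\beta t}G/t .$$
The singularities at $t=0$ cancel, so $E$ is integrable over bounded time intervals. For large $t$, the support of $1-\chi$ lies in $|x|\ge v_1t+1$, because $v_1<v$. Thus (G5) gives $\|E\|_{-\varepsilon/2}<\infty$.

By (A5), $K$ is stabilizing and $\hat K\hat\Phi$ is rapidly decreasing. The displayed formula shows that $\Phi\in L^2$. Hence $J(K)<\infty$. ∎

### H. Proof of Theorem 4

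*Lower bound.* We may assume $R\ge r_0$. Let $K$ be stabilizing or have finite cost. With $\zeta=e^{j\lambda}$, write
$$U=s-\hat A+\hat K=\sum_{|x|\le R}U_x(s)\zeta^{-x}.$$
Let $N\in[1,R]$ be the largest index with $U_N\not\equiv0$.

For large $\operatorname{Re}s$ we have $|U/s-1|<1/2$ on $\mathbb T$. So $\zeta^NU$ has exactly $N$ zeros $\zeta_i(s)$ in $\mathbb D$, and they are nonzero when $U_N(s)\ne0$. Lemma 2 applies to $1/U$ on $\operatorname{Re}s>0$. It shows that, for $|z|<1$, the function
$$h(s)=\sum_i\frac{1+z\zeta_i(s)}{1-z\zeta_i(s)}$$
extends to a bounded holomorphic function with $\operatorname{Re}h\ge0$.

For large $\operatorname{Re}s$, factor $U$ as $\prod_i(1-\zeta_i/\zeta)$ times a polynomial with no zeros in $\overline{\mathbb D}$. For $x\ge1$, the coefficient of $\zeta^{-x}$ in $-\log(U/s)$ is then $x^{-1}\sum_i\zeta_i^x$. This coefficient is also the transform of a kernel that equals $G(t,x)/t$ for $t<T$. Hence, on $[0,T)$, the impulse response of $h$ is $N$ times a Dirac mass plus $2g_z$, where
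$$g_z(t)=\sum_{x\ge1}z^x\,x\,G(t,x)/t .$$
Positivity of $h$ gives
$$N\|\phi\|^2+2\operatorname{Re}\langle\phi,g_z*\phi\rangle\ge0\qquad\text{for }\phi\in L^2(0,T).$$

Let $z\to e^{j\lambda}$. This is legitimate because $\sum_x|xG(t,x)|/t$ converges uniformly on bounded time intervals. Take $\phi=1_{[0,1]}+\omega1_{[T-1,T]}$ and optimize over $|\omega|=1$. We obtain
$$\Big|\int_{T-1}^T\!\int_0^1g_z(t-t')\,dt'dt\Big|\le N+C .$$
Since $G$ is real and even, $\operatorname{Im}g_z(t)=-\frac12\hat A'(\lambda)e^{t\hat A(\lambda)}$. At $\lambda=\lambda_0+T^{-1/2}$ we have $|\hat A'|\ge cT^{-1/2}$ and $\hat A\ge a-C/T$. Therefore $R\ge cT^{-1/2}e^{aT}-C$.

*Upper bound.* Let $\beta=a+2$ and $M=e^{aT}/T$. For complex $\alpha$, define
$$E_\alpha(t)=(1_{[0,T]}-e^{-\beta t})\,e^{\alpha t}/t,\qquad \hat K_\alpha=(s+\beta-\alpha)e^{-\hat E_\alpha}-(s-\alpha).$$
By (A4), $s-\alpha+\hat K_\alpha=(s-\alpha)e^{\hat W}$, where $W=1_{t>T}\,e^{\alpha t}/t$. So $K_\alpha$ is supported in $t\ge T$.

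Take $\alpha=\hat A(\lambda+j\eta)$ with $|\eta|\le T^{-1/2}$. Because $\hat A$ is real on the real axis, $\operatorname{Re}\alpha\le a+C/T$. In the norm $\|\cdot\|_{-1/T}$, both $E_\alpha$ and the measure $\partial_tE_\alpha$ are bounded by $CM$. Since $\hat K_\alpha=\beta+(s+\beta-\alpha)(e^{-\hat E_\alpha}-1)$, it follows for large $T$ that
$$\|K_\alpha\|_{-1/T}\le e^{CM},\qquad |s-\alpha+\hat K_\alpha|\ge e^{-CM}\quad(\operatorname{Re}s\ge-1/T).$$

By Cauchy's theorem, the $x$th Fourier coefficient of $\lambda\mapsto K_{\hat A(\lambda)}$ has norm at most $\exp(CM-|x|/\sqrt T)$. Discard the coefficients with $|x|>C'M\sqrt T$, for a large constant $C'$. This changes $s-\hat A+\hat K$ by less than half its modulus. The truncated controller is itself stable, so all four maps (2) are bounded on $\operatorname{Re}s>-1/T$. Its range is at most $C'e^{aT}/\sqrt T$. ∎

### I. Proof of Theorem 5

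Here $\hat A=A_0+2A_1\cos\lambda$, with $A_1\ne0$. Call the sites in $L\mathbb Z$ *gates*, where $L\ge3$. Between consecutive gates lies a block of $L-1$ sites with tridiagonal matrix $M$. Put
$$Q(s)=\det(s-M),\qquad g(s)=[(s-M)^{-1}]_{11},\qquad\beta=a+2 .$$
Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le T$ and to $1$ for $t\ge T+1$.

*Blocks.* In each block use the controller $(s-M)(e^{\hat W}-1)$, where $W=\chi\operatorname{tr}(e^{tM})/t$. It is tridiagonal and smooth, and it has delay $T$. By (A4),
$$e^{-\hat W}=\frac{Q(s)\,e^{\hat E}}{Q(s+\beta)},\qquad E=(1-\chi-e^{-\beta t})\operatorname{tr}(e^{tM})/t,$$
and $\hat E$ is bounded on $\operatorname{Re}s\ge-1$. The block response $(s-M)^{-1}e^{-\hat W}$ is therefore bounded and holomorphic there.

*Gates.* At each gate use a local controller $\hat Z(s)$. The corner entry of $(s-M)^{-1}$ is $A_1^{L-2}/Q$. Eliminating the blocks at Floquet multiplier $\zeta\in\mathbb T$ leaves the Schur complement
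$$\Sigma=s-A_0+\hat Z-2A_1^2g\,e^{-\hat W}-\Theta\,(\zeta+\zeta^{-1}),\qquad \Theta=\frac{A_1^Le^{-\hat W}}{Q(s)}=\frac{A_1^Le^{\hat E}}{Q(s+\beta)} .$$

The polynomial $F=(s-A_0-2A_1^2g)Q$ is the open-loop characteristic polynomial at $\zeta=j$. It is monic of degree $L$, and its zeros are real and at most $a$. So the function $y_0$ with transform $A_1^L/F$ satisfies
$$|y_0(t)|\le|A_1|^Lt^{L-1}e^{at}/(L-1)!\,.$$
Put $y=(1-\chi)y_0$. For some $L\le C(T+1)$ we have $\|y\|_{-1}\le1/4$.

Write $\hat y=\hat y_0(1-\hat X)$, where $X=A_1^{-L}F(\partial_t)(\chi y_0)$ is smooth and supported in $[T,T+1]$. Define
$$\hat Z=\frac FQ\Big(\frac{e^{-\hat W}}{1-\hat X}-1\Big)+2A_1^2g\,(e^{-\hat W}-1).$$
This is a smooth kernel with delay $T$. Substitution gives
$$\Sigma^{-1}=\frac{\hat y/\Theta}{1-\hat y\,(\zeta+\zeta^{-1})},\qquad \frac{\hat y}\Theta=A_1^{-L}\,Q(s+\beta)\,\hat y\,e^{-\hat E}.$$
On $\operatorname{Re}s\ge-1$ the denominator has modulus at least $1/2$. The numerator is bounded there, because $y$ is smooth on $[0,\infty)$, has compact support, and vanishes to order $L-1$ at $0$.

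By block inversion, $\hat\Phi$ is bounded and holomorphic on $\operatorname{Re}s>-1$, uniformly in $\zeta$. The argument for (A5) applies to the Floquet symbols and gives $\rho(K)\le-1$. ∎
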